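\documentclass[aps,prb,onecolumn,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{{\bf 1}}
\begin{document}

\title{Magnets with arbitrary anisotropy and quenched disorder: runaway of the renormalization group flow with or without replica symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider an $n$-component magnet near four dimensions with arbitrary quartic anisotropy and a quenched random quadratic term. The symmetry of the averaged system is assumed only to admit a single quadratic invariant. We derive the one-loop renormalization group equations for a general Parisi scheme of replica symmetry breaking. For generic random anisotropy and any $n\geq2$ we prove that every trajectory, replica symmetric or not, reaches infinite coupling at a finite length scale, and we bound this scale explicitly. For cubic anisotropy with scalar disorder we find all the fixed points and show that the disordered ones are unstable.
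\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wilson and Fisher,\cite{wilson} the first question asked about a phase transition has been whether the renormalization group (RG) flow in $d=4-\epsilon$ dimensions reaches a fixed point. For the random-axis magnet\cite{harris} Aharony\cite{aharony} found no stable fixed point accessible from physical initial conditions. The analysis was extended to the five-coupling model with cubic symmetry by Mukamel and Grinstein,\cite{mukamel} and carried to two loops by Shapoval et al.\cite{shapoval} (see Ref.~\onlinecite{dudka} for a review). Axes restricted to the edges of a cube are an exception and lead to random Ising behaviour.\cite{calabrese} These works assume replica symmetry and proceed by listing the fixed points of a model with a few couplings.

Dotsenko et al.\cite{dotsenko} introduced replica symmetry breaking (RSB) of the Parisi type\cite{parisi} into the RG theory of the $O(n)$ model with scalar disorder. They showed that the usual random fixed point becomes unstable, and found fixed points with one step of RSB. Further instabilities of that model and its flow to strong coupling were studied by Dotsenko and Feldman\cite{feldman} and by Wu.\cite{wu}

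Kogan and Kaveh\cite{kogan} wrote RG equations with RSB for two anisotropic systems, the cubic model with scalar disorder and the random-axis model, without analysing their fixed points. A later paper\cite{kogan2} on the cubic model leaves open whether fixed points without replica symmetry exist.

Here we treat arbitrary crystal symmetry, disorder covariance and Parisi function at once. The one-loop equations are derived in Section~\ref{general}. In Section~\ref{scalar} we answer the question of Ref.~\onlinecite{kogan2} by finding all the fixed points of the cubic model. The main result is in Section~\ref{axis}. For generic random anisotropy we construct a positive function $\Lambda$ of the couplings, bounded by the strength of the disorder, such that
\begin{equation}
\label{main}
\frac{d\Lambda}{d\ell}\geq\epsilon\Lambda+\frac14\Lambda^2
\end{equation}
along every trajectory. All trajectories therefore diverge at finite $\ell$. This excludes unstable fixed points, limit cycles and all other bounded flows, which a list of fixed points cannot do even in the replica symmetric case.

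\section{Operator product expansion for a general quartic interaction}

Let the Gaussian Hamiltonian of fields $\phi_{\cal A}$ be perturbed by a quartic polynomial $V$. To one loop, the change of $V$ with the logarithm $\ell$ of the cut-off length is given by the doubly contracted term in the operator product $V\times V$.\cite{cardy} A contraction removes one field from each factor, so it acts as a derivative. In the normalization of Ref.~\onlinecite{kogan},
\begin{equation}
\label{ope}
\dot V=\epsilon V-\frac12\sum_{\cal AB}\left(\frac{\partial^2V}{\partial\phi_{\cal A}\partial\phi_{\cal B}}\right)^2,
\end{equation}
where the dot denotes $d/d\ell$. This is the standard equation of the general $n$-vector model.\cite{brezin}

Our results are exact statements about Eq.~(\ref{ope}) in the replica limit. A divergence of its solution means that the system leaves the weak coupling region. We make no claim about what happens at strong coupling, or about $d=3$, where resummed two-loop series for scalar disorder have been reported to favour replica symmetry.\cite{prudnikov}

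\section{Quenched disorder and arbitrary anisotropy}
\label{general}

\subsection{Replica method}

We start from the Hamiltonian density
\begin{equation}
{\cal H}=\frac12(\nabla\phi)^2+\tau\phi^2-\phi\cdot h({\bf r})\phi+U(\phi),
\end{equation}
where $\phi$ has $n\geq2$ components, $U$ is any real quartic form, and $h({\bf r})$ is a random symmetric matrix with zero mean and short-range correlations.

Symmetric $n\times n$ matrices form a space ${\cal S}$ of dimension $N=n(n+1)/2$, with scalar product $\langle h,k\rangle=\tr hk$. The covariance of $h({\bf r})$ is a nonnegative operator on ${\cal S}$, which we call $2D$. We write $I$ for the unit matrix and $\one$ for the unit operator on ${\cal S}$. For symmetric operators on ${\cal S}$ we put $(X,Y)=\Tr XY$. Both scalar products define a norm $|\cdot|$.

With $p$ replicas and $Q_\alpha=\phi_\alpha\phi_\alpha^T$, the quartic interaction is
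\begin{eqnarray}
\label{V}
V&=&\sum_\alpha U(\phi_\alpha)-\sum_{\alpha\beta}\langle Q_\alpha,D_{\alpha\beta}Q_\beta\rangle\nonumber\\
&=&\frac1{12}\sum_\alpha\langle Q_\alpha,WQ_\alpha\rangle-\sum_{\alpha\neq\beta}\langle Q_\alpha,D_{\alpha\beta}Q_\beta\rangle .
\end{eqnarray}
The totally symmetric tensor $W$ collects the terms with one replica index.

Replica symmetry means $D_{\alpha\beta}=D$. In the Parisi scheme with $p\to0$, $D_{\alpha\beta}$ becomes a function $D(x)$ on $[0,1]$. We take it in the physical domain
\begin{equation}
\label{cone}
0\leq D(x)\leq D(x')\quad\text{for }x<x',
\end{equation}
where the inequalities are those of operators. This says that every level of the hierarchy adds a nonnegative covariance. It is the tensor form of the condition of Ref.~\onlinecite{dotsenko}. We put $D_{\alpha\alpha}=D(1)=D(1-0)\equiv D_1$, and denote $\int_0^1dx$ by a bar.

We assume that $U$ and $D(x)$ are invariant under a group $G\subset O(n)$ whose only quadratic invariant is $\phi^2$. This is the usual condition for all components to become critical together.\cite{brezin} It implies that every $G$-invariant operator has $I$ as an eigenvector.

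\subsection{Multiplication table}

Let $h\circ k=(hk+kh)/2$. For operators with spectral decompositions $X=\sum_ix_i\,e_i\otimes e_i$ and $Y=\sum_jy_j\,f_j\otimes f_j$, define
\begin{gather}
X^\times h=\sum_ix_i\,e_ihe_i,\qquad X^s=4X+8X^\times,\\
X\star Y=\sum_{ij}x_iy_j\,(e_i\circ f_j)\otimes(e_i\circ f_j).
\end{gather}
The $\star$ product of nonnegative operators is nonnegative, and $(X,Y\star Y')$ is symmetric in its three arguments.

In components, $X^\times_{\mu\nu,\kappa\lambda}=(X_{\mu\kappa,\nu\lambda}+X_{\mu\lambda,\nu\kappa})/2$. Thus the operation $\times$ is self-adjoint, leaves totally symmetric tensors unchanged, and obeys $X^{\times\times}=(X+X^\times)/2$.

The Hessian of $\langle Q,XQ\rangle$ with respect to $\phi$ is $X^sQ$. Hence the Hessian of $U$ is ${\cal U}Q$, with the totally symmetric tensor
\begin{equation}
{\cal U}=W+D_1^s .
\end{equation}

The definitions and the completeness of the basis $e_i$ give the following table:
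\begin{align}
&(I\otimes I)^\times=\one,&&\one^\times=\tfrac12(\one+I\otimes I),\label{t1}\\
&(I\otimes I)\star X=X,&&\one\star\one=\tfrac14[(n+2)\one+I\otimes I],\label{t2}\\
&\langle I,X^\times I\rangle=\Tr X,&&\Tr X^s=8\Tr X+4\langle I,XI\rangle,\label{t3}\\
&\langle I,(X\star X)I\rangle=|X|^2,&&\Tr (X\star X)=\tfrac12\left[|X^\times I|^2+(X,X^\times)\right],\label{t4}\\
&(W,X^s)=12(W,X),&&|X^s|^2=48|X|^2+96(X,X^\times).\label{t5}
\end{align}

\subsection{RG equations}

The block $(\alpha,\alpha)$ of the Hessian of (\ref{V}) is $WQ_\alpha-4\sum_{\gamma\neq\alpha}D_{\alpha\gamma}Q_\gamma$. If $D_{\alpha\beta}=\sum_id_i\,e_i\otimes e_i$, the block $(\alpha,\beta)$ is $-8\sum_id_i(e_i\phi_\alpha)(e_i\phi_\beta)^T$, and its squared norm is $64\langle Q_\alpha,(D_{\alpha\beta}\star D_{\alpha\beta})Q_\beta\rangle$. Substitution into Eq.~(\ref{ope}) gives
\begin{eqnarray}
\dot W&=&\epsilon W-\frac12\Big(W^2+16\sum_{\gamma\neq\alpha}D_{\alpha\gamma}^2\Big)^s,\\
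\dot D_{\alpha\beta}&=&\epsilon D_{\alpha\beta}-2\{W,D_{\alpha\beta}\}+32D_{\alpha\beta}\star D_{\alpha\beta}+8\sum_{\gamma\neq\alpha,\beta}D_{\alpha\gamma}D_{\gamma\beta},
\end{eqnarray}
where braces denote the anticommutator.

For $p\to0$ a sum over $\gamma\neq\alpha$ becomes $-\int_0^1dx$. The product of two Parisi matrices with zero diagonal has the off-diagonal part\cite{parisi,dotsenko}
\begin{equation}
[fg](x)=-\bar f\,g(x)-f(x)\,\bar g-\int_0^xdy\,[f(x)-f(y)][g(x)-g(y)].
\end{equation}
By bilinearity this rule holds also for operator entries. We obtain
\begin{eqnarray}
\label{W}
\dot W&=&\epsilon W-\tfrac12\big(W^2-16\overline{D^2}\big)^s,\\
\label{D}
\dot D(x)&=&\epsilon D(x)-2\{W+4\overline D,D(x)\}+32D(x)\star D(x)-8\int_0^xdy\,[D(x)-D(y)]^2 .
\end{eqnarray}
At $x=1$ the second equation reads
\begin{equation}
\label{D1}
\dot D_1=\epsilon D_1-2\{W,D_1\}+32D_1\star D_1-8D_1^2-8\overline{D^2}.
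\end{equation}
Since $\langle Q,(D_1\star D_1)Q\rangle=|D_1^\times Q|^2$, Eqs.~(\ref{W}) and (\ref{D1}) combine into
\begin{equation}
\label{U}
\dot U=\epsilon U-\tfrac12|{\cal U}Q|^2+8\langle{\cal U}Q,D_1^\times Q\rangle .
\end{equation}

As an example, the isotropic random-axis model has $U=u(\phi^2)^2$ and $D(x)=\Delta(x)I\otimes I-w(x)\one$. With $\tilde u=u-\Delta(1)+w(1)$, its equations are
\begin{eqnarray}
\dot{\tilde u}&=&\epsilon\tilde u-8(n+8)\tilde u^2+8\,\overline{(n\Delta^2-2\Delta w+w^2)},\nonumber\\
\dot\Delta&=&\epsilon\Delta-16\tilde u\big((n+2)\Delta-w\big)+32\Delta^2+8w^2+8n[\Delta\Delta]-16[\Delta w],\\
\dot w&=&\epsilon w-32\tilde uw+64\Delta w-8(n+2)w^2-8[ww].\nonumber
\end{eqnarray}
For constant $\Delta$ and $w$ these reduce to Aharony's equations.\cite{aharony} Only the bracketed terms are matrix products, and the other products are taken at fixed $x$. The prescription of Ref.~\onlinecite{kogan}, which reads the products in the replica symmetric equations as Parisi products, has to be amended accordingly.

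The right-hand sides of Eqs.~(\ref{W}) and (\ref{D}) are quadratic and continuous in the supremum norm. The solution is therefore unique, stays $G$-invariant, and can be continued as long as it is bounded.

The flow also preserves the domain (\ref{cone}). To see this, take first a step function. Let $E=D_+-D_-$ be its jump at $x=m$, counting the lowest value as a jump from zero at $m=0$. Eq.~(\ref{D}) gives
\begin{equation}
\dot E=\epsilon E-\{K,E\}+32(D_++D_-)\star E,
\end{equation}
with $K=2W+8\overline D+4\int_0^mdy\,[D_++D_--2D(y)]$. If all jumps are nonnegative and $Eh=0$, then $\langle h,\dot Eh\rangle\geq0$. The velocity thus never points out of the cone of nonnegative jumps, and by Nagumo's criterion\cite{nagumo} this cone is invariant. Any function obeying (\ref{cone}) is a uniform limit of such step functions, so the general case follows from continuous dependence on the initial data.

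\section{Quenched scalar disorder and cubic anisotropy}
\label{scalar}

Let $\epsilon>0$ and $D(x)=\Delta(x)I\otimes I$, with $\Delta_1=\Delta(1)>0$. Eq.~(\ref{U}) becomes the equation of the pure system with $\epsilon$ replaced by $\tilde\epsilon=\epsilon+96\Delta_1$. At a fixed point, therefore,
\begin{equation}
U=(\tilde\epsilon/\epsilon)\,U_0,
\end{equation}
where $U_0$ is a pure fixed point. We characterize it by $\theta=1-4\Tr{\cal U}_0/(n\epsilon)$, so that $\theta\epsilon$ is its Harris exponent $\alpha/\nu$. In the cubic model, $U=u(\phi^2)^2+v\sum_\mu\phi_\mu^4$, the Gaussian, Ising, Heisenberg and cubic points have respectively
\begin{equation}
\theta=1,\quad\frac13,\quad\frac{4-n}{n+8},\quad\frac{4-n}{3n}.
\end{equation}

Eq.~(\ref{D}) takes the form $\dot\Delta(x)=f(\Delta(x))$, where
\begin{equation}
f(\sigma)=r\sigma+32\sigma^2-8n\int_0^1dy\,[\sigma-\Delta(y)]_+^2,\qquad r=\epsilon-\frac4n\Tr W-16n\overline\Delta ,
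\end{equation}
and $[\cdot]_+$ is the positive part. By Eq.~(\ref{t3}), $\Tr{\cal U}=\Tr W+4n(n+2)\Delta_1$. At a fixed point this gives
\begin{equation}
\label{slope}
f'(\Delta_1)=\theta\tilde\epsilon .
\end{equation}

The function $f$ must vanish at $\sigma=0$ and on the support of the distribution of the values of $\Delta$. We have $f''=64-16n\,m(\sigma)$, where $m(\sigma)$ is the length of the set on which $\Delta<\sigma$. Hence $f'$ is concave.

Suppose the support contains three positive points. By Rolle's theorem $f'$ then has three zeros, and by concavity it vanishes between the outer two. Thus $m(\sigma)$ is constant around a point of the support, which is impossible. So $\Delta(x)$ is a step function with at most two nonzero values.

Between the values $\sigma_-<\sigma_+$ on the two sides of a jump at $x=m$, $f$ is a parabola vanishing at both ends. Consequently
\begin{equation}
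\label{jump}
f'(\sigma_+)=-f'(\sigma_-)=8(4-nm)(\sigma_+-\sigma_-).
\end{equation}

Consider first two jumps $j_1,j_2$, located at $0\leq m_1<m_2<1$. Eqs.~(\ref{slope}) and (\ref{jump}) give
\begin{equation}
\label{two}
f'(j_1)=8(4-nm_1)j_1=8(nm_2-4)j_2=-\theta\tilde\epsilon .
\end{equation}
As $m_1<m_2$, the common value is positive, so $n>4$ and $\theta<0$. The inequality $\tilde\epsilon>96(j_1+j_2)$ then requires
\begin{equation}
1>12|\theta|\left(\frac1{4-nm_1}+\frac1{nm_2-4}\right)>\frac{3n|\theta|}{n-4}.
\end{equation}
This fails at both the Heisenberg and the cubic point. The cubic model has no solutions with two jumps.

For a single jump at $0\leq m<1$, Eqs.~(\ref{slope}) and (\ref{jump}) give the necessary and sufficient condition
\begin{equation}
8(4-nm-12\theta)\Delta_1=\theta\epsilon .
\end{equation}
The Gaussian and Ising points yield no positive $\Delta_1$. Two families remain.

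\noindent
(i) The Heisenberg family of Ref.~\onlinecite{dotsenko}:
\begin{equation}
(u^*,\Delta_1^*,v^*)=\frac{\epsilon\,(4-nm,\;4-n,\;0)}{8[16(n-1)-n(n+8)m]} .
\end{equation}

\noindent
(ii) The cubic family:
\begin{equation}
(u^*,\Delta_1^*)=\frac{\epsilon\,(4-nm,\;4-n)}{24[8(n-2)-n^2m]},\qquad v^*=\frac{n-4}{3}u^* .
\end{equation}

\noindent
Their members with $\Delta_1^*>0$ are all the disordered fixed points of the cubic model. Family (ii) has such members for $n=3$, $m<8/9$, and for $n>4$, $m>8(n-2)/n^2$. Replica symmetry is broken whenever $m>0$.

We turn to stability. Keep $W$ fixed and perturb $\Delta(x)$ within one step, of height $\sigma>0$, by a function with zero integral. To first order this affects neither $W$ nor the other steps. It is therefore an eigenvector, the replicon,\cite{wu} with eigenvalue $f'(\sigma)$. This eigenvalue is positive on the top step if $\theta>0$, and on the step $\sigma=j_1$ in Eq.~(\ref{two}).

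For a single jump with $\theta<0$ we have $nm>4$ and $r=f'(0)=-\theta\tilde\epsilon>0$. Since $\dot\Delta(0)=r\Delta(0)+32\Delta(0)^2$, any small $\Delta(0)>0$ grows.

Thus, whatever the anisotropy, a fixed point with scalar disorder is unstable unless $\theta=0$ and $nm=4$. This exception requires $n>4$ and does not occur in the cubic model. The instability includes the replica symmetric random points, contrary to the conclusion of Ref.~\onlinecite{kogan2}. There the linearized equation was integrated over $x$, which removes the replicon.

\section{Random direction of the anisotropy axis}
\label{axis}

\subsection{Generic disorder}

The range of $D_1$ is the linear span of the matrices $h$ that occur in the sample. We call the disorder \emph{generic} if linear combinations and repeated $\circ$ products of these matrices give all of ${\cal S}$. This is so if they span the traceless matrices, as for any distribution of axes with an isotropic component. It is also so for axes along the body diagonals of a cube.

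Generic disorder becomes nondegenerate immediately. Suppose that $D_1h=0$ at some $\ell>0$. By (\ref{cone}), $D(x)h=0$ for all $x$, and $\langle h,D_1h\rangle$ has a minimum as a function of $\ell$. Eq.~(\ref{D1}) then gives
\begin{equation}
0=\langle h,(D_1\star D_1)h\rangle=\sum_{ij}d_id_j\langle h,e_i\circ e_j\rangle^2,
\end{equation}
where from now on $d_i$ and $e_i$ are the eigenvalues and orthonormal eigenvectors of $D_1$. So for $\ell>0$ the range of $D_1$ is closed under $\circ$.

At $\ell=0$ finitely many $\circ$ polynomials in the matrices $D_1k$, with $k$ running over a fixed basis, span ${\cal S}$. By continuity they span it also for small $\ell>0$, and there they lie in the range of $D_1$. Hence $D_1>0$ for all small $\ell>0$.

\subsection{Two inequalities}

We would like to show that $\det D_1$ grows. A large quartic coupling suppresses the disorder, so we shall compare $\det D_1$ with a second quantity $Z$, which measures the size of the couplings.

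Put $t=\Tr W$ and $T=\Tr D_1$. By $G$-invariance and Eq.~(\ref{t3}),
\begin{equation}
WI=\frac tnI,\qquad D_1^\times I=\frac TnI,\qquad D(x)I=a(x)I .
\end{equation}
We choose $e_0=I/\sqrt n$, write $a=a(1)=d_0$, and define
\begin{equation}
\delta=a-\bar a,\qquad b=T-a,\qquad\rho^2=|D_1|^2-a^2,\qquad\omega^2=T^2-n(D_1,D_1^\times).
\end{equation}
Here $0\leq\delta\leq a$. Since $T^2/n=|D_1^\times I|^2=\sum_{ij}d_id_j\tr e_i^2e_j^2$, we have
\begin{equation}
\label{omega}
\omega^2=\frac n2\sum_{ij}d_id_j\tr\left([e_i,e_j][e_i,e_j]^T\right)\geq0 .
\end{equation}

Take the traces of Eqs.~(\ref{W}) and (\ref{D1}). Take also the $e_0$ component of Eq.~(\ref{D}) and integrate it over $x$, using $\int_0^1dx\int_0^xdy\,[a(x)-a(y)]^2=\overline{a^2}-\bar a^2$. With Eqs.~(\ref{t3}) and (\ref{t4}) we find
\begin{eqnarray}
\dot t&=&\epsilon t-4|W|^2-\frac2nt^2+64\overline{|D|^2}+32n\overline{a^2},\\
\dot T&=&\epsilon T-4(W,D_1)+\frac{16}nT^2+16(D_1,D_1^\times)-8|D_1|^2-8\overline{|D|^2},\\
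\dot{\bar a}&=&\epsilon\bar a-\frac4nt\bar a-8\bar a^2-8\overline{a^2}+\frac{32}n\overline{|D|^2}.
\end{eqnarray}
Both averages of squares cancel in the combination
\begin{equation}
Z=t+4n\bar a+24T .
\end{equation}
Moreover, by Eq.~(\ref{t5}),
\begin{equation}
|{\cal U}|^2=|W|^2+24(W,D_1)+48|D_1|^2+96(D_1,D_1^\times),
\end{equation}
so the terms that depend on the anisotropy of $W$ complete a square:
\begin{equation}
\label{Z}
\dot Z=\epsilon Z-\frac2nZ(Z-48T)-4|{\cal U}|^2-\frac{768}n\omega^2 .
\end{equation}

The operator $2\one+I\otimes I$ has squared norm $3n(n+2)$, and its scalar product with ${\cal U}$ is $3\Tr{\cal U}$. The Cauchy--Schwarz inequality gives $|{\cal U}|^2\geq3(\Tr{\cal U})^2/[n(n+2)]$. Also $\Tr{\cal U}=t+8T+4na=Z-\xi$, where $\xi=16T-4n\delta$. For $Z>0$ we obtain the first inequality,
\begin{equation}
\label{first}
\frac{d\ln Z}{d\ell}\leq\epsilon-\frac{2Z-96T}n-\frac{12}{n(n+2)}\,\frac{(Z-\xi)^2+64(n+2)\omega^2}{Z}.
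\end{equation}

Next, for $D_1>0$, Eq.~(\ref{D1}) gives
\begin{equation}
\frac{d\ln\det D_1}{d\ell}=N\epsilon-4t-8T-8\Tr\big(D_1^{-1}\overline{D^2}\big)+H,\qquad H=32\Tr\big(D_1^{-1}(D_1\star D_1)\big).
\end{equation}
From $0\leq D(x)\leq D_1$ it follows that $D(x)D_1^{-1}D(x)\leq D(x)$. Therefore $\Tr(D_1^{-1}\overline{D^2})\leq\Tr\overline D\leq T-\delta$. Expressing $t$ through $Z$, we obtain the second inequality,
\begin{equation}
\label{second}
\frac{d\ln\det D_1}{d\ell}\geq N\epsilon-4Z+80T+16n\bar a+8\delta+H .
\end{equation}

To bound $H$, write
\begin{equation}
\frac H{32}=\sum_{ijk}C_{ijk}^2\frac{d_jd_k}{d_i},\qquad C_{ijk}=\langle e_i,e_j\circ e_k\rangle .
\end{equation}
The coefficients $C_{ijk}$ are totally symmetric, and $C_{0jk}=\delta_{jk}/\sqrt n$. The terms with $i=0$ add up to $(a^2+\rho^2)/(na)$. Those with $i\neq0$ and with $j$ or $k$ equal to zero add up to $2(N-1)a/n$.

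In the remaining terms we symmetrize in $i,j$ and use $d_j/d_i+d_i/d_j\geq2$. By Eq.~(\ref{t2}), $\sum_{i,j\neq0}C_{ijk}^2=(n+2)/4-2/n$ for each $k\neq0$. Altogether,
\begin{equation}
\label{H}
H\geq\frac{32\rho^2}{na}+32\Big(n+1-\frac1n\Big)a+8\Big(n+2-\frac8n\Big)b\geq0 .
\end{equation}

\subsection{Runaway}

Introduce the constants
\begin{equation}
q=\frac{48}{2n+13},\qquad c=\frac{n(n+2)}{12}\,q=n\Big(2-\frac{3q}8\Big).
\end{equation}
For $n\geq2$ we have $q<3$ and $N-c=n(2n^2+7n-3)/(4n+26)>0$.

Let $Z>0$ and $F=\ln\det D_1-c\ln Z$. Eqs.~(\ref{first}) and (\ref{second}) give
\begin{equation}
\dot F-(N-c)\epsilon\geq(36q-112)T+16na-(16n-8)\delta+H+q\left[\frac Z4-2\xi+\frac{\xi^2+64(n+2)\omega^2}Z\right].
\end{equation}
We minimize the square bracket over $Z$ and then use the triangle inequality. The bracket is at least
\begin{equation}
-2\xi+\sqrt{\xi^2+64(n+2)\omega^2}\geq-32T+4n\delta+16\,\Omega,\qquad\Omega=\sqrt{T^2+\tfrac14(n+2)\omega^2}.
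\end{equation}
The total coefficient of $\delta$ is now $-(16n-8-4nq)<0$, so we may replace $\delta$ by its largest value $a$. Inserting Eq.~(\ref{H}) and using $4q(n+5)=96-6q$, we arrive at
\begin{equation}
\label{F}
\dot F\geq(N-c)\epsilon+\frac T4+\Gamma,
\end{equation}
where
\begin{gather}
\label{Gamma}
\Gamma=Aa-Bb+\frac{32\rho^2}{na}+16q(\Omega-T),\\
\label{AB}
A=32n+24-\frac{32}n-6q-\frac14,\qquad B=96-8n+\frac{64}n-20q+\frac14 .
\end{gather}
The quantity $\Gamma$ depends on $D_1$ alone. Both the quartic anisotropy and the shape of the Parisi function have dropped out. In the Appendix we prove that $\Gamma\geq0$.

Now define
\begin{equation}
\label{Lambda}
g=(\det D_1)^{1/N},\qquad\Lambda=g\left[\frac g{\max(g,Z)}\right]^{c/(N-c)} .
\end{equation}
By the inequality of arithmetic and geometric means, $\Lambda\leq g\leq T/N$.

Where $Z\geq g$, we have $\ln\Lambda=F/(N-c)$. By Eq.~(\ref{F}) the derivative of this expression is at least $\epsilon+T/(4N)$. Where $Z\leq g$, we have $\ln\Lambda=\ln g$ and $Z\leq T$. By Eq.~(\ref{second}) the derivative of $\ln g$ is then at least $\epsilon+76T/N$.

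The function $\Lambda$ is locally Lipschitz, and we have shown that it obeys Eq.~(\ref{main}) almost everywhere. For $\epsilon\geq0$ it increases, so $D_1$ cannot become degenerate again. Integrating Eq.~(\ref{main}), we obtain our main result.

\emph{Let $n\geq2$ and $\epsilon\geq0$. Let $U$ be any real quartic form and $D(x)$ any Parisi function obeying (\ref{cone}), both invariant under a group with a single quadratic invariant. If the disorder is generic, the solution of Eqs.~(\ref{W}) and (\ref{D}) becomes unbounded at a finite $\ell_*$. For any $\ell_0$ at which $D_1>0$,}
\begin{equation}
\ell_*\leq\ell_0+\frac1\epsilon\ln\left(1+\frac{4\epsilon}{\Lambda(\ell_0)}\right).
\end{equation}
\emph{For $\epsilon=0$ the bound is $\ell_0+4/\Lambda(\ell_0)$.}

In particular, the random-axis model has no physical fixed point with nonzero random anisotropy, however replica symmetry is broken. For any crystal symmetry, an arbitrarily weak isotropic random anisotropy added to a physical fixed point drives the flow to strong coupling.

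The case $\epsilon=0$ also restricts fixed points of order $\sqrt\epsilon$, which can appear at two loops. Their leading terms solve the one-loop equations with $\epsilon=0$, so their disorder cannot be generic in leading order.

\subsection{XY and Heisenberg magnets}

For $n=2$ and $n=3$ we can describe all the remaining cases. Let $J$ be the space generated by the range of $D_1\neq0$ under linear combinations and $\circ$ products. It is $G$-invariant and contains $I\propto\sum_id_ie_i^2$. It therefore contains the spectral projectors of all its elements.

Suppose two elements of $J$ do not commute. For $n=2$ they span ${\cal S}$ together with $I$. For $n=3$, $J$ contains two noncommuting projectors of rank one, and hence all symmetric matrices supported in some plane. The group $G$ moves this plane to another one. If ${\bf e}$ lies along the intersection of the two planes, $J$ contains ${\bf e}{\bf v}^T+{\bf v}{\bf e}^T$ for every ${\bf v}$, and these matrices generate ${\cal S}$. Thus \emph{for $n=2,3$ the flow runs away whenever the local anisotropy matrices do not all commute.}

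If they do commute, $J$ is spanned by mutually orthogonal projectors. The group $G$ permutes them transitively, so they have equal rank, which must be $n$ or $1$. Rank $n$ is the scalar disorder of Section~\ref{scalar}. Rank one, with projectors $P_1,\dots,P_n$, corresponds to axes along the edges of a square or a cube.

Consider a fixed point of the latter kind. The range of $D_1$ is then $J$ itself, and Eq.~(\ref{D1}) shows that $W$ maps $J$ into $J$. For a perturbation $X$ of $D(x)$ confined to a vanishingly short interval at $x=1$, the linearization of Eq.~(\ref{D}) becomes
\begin{equation}
\dot X=RX,\qquad RX=\epsilon X-2\{{\cal U}-8D_1^\times,X\}+64D_1\star X .
\end{equation}
The replicon operator $R$ is self-adjoint and preserves the $G$-invariant operators supported on $J$. One of these is the projector $\Pi=\sum_\mu P_\mu\otimes P_\mu$, for which $\Pi\star\Pi=\Pi$.

Put $\tilde\epsilon=\epsilon+96T/n$ and $\lambda=\langle P_\mu,{\cal U}P_\mu\rangle$. Since $D_1^\times P_\mu=(T/n)P_\mu$, Eq.~(\ref{U}) at $Q=P_\mu$ gives $\tilde\epsilon\lambda=6|{\cal U}P_\mu|^2\geq6\lambda^2$. Hence $\lambda\leq\tilde\epsilon/6$, and
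\begin{equation}
\frac{(\Pi,R\Pi)}{(\Pi,\Pi)}=\tilde\epsilon-4\lambda\geq\frac{\tilde\epsilon}3>0 .
\end{equation}
The fixed point is unstable to RSB even when the axes are kept along the edges.

Combining the three cases, we conclude that \emph{once RSB is allowed, an XY or Heisenberg magnet with a single quadratic invariant has no stable disordered fixed point of order $\epsilon$ in the physical domain.}

\section{Appendix}

Here we prove that the quantity (\ref{Gamma}) is nonnegative.

Let $D'$ be the part of $D_1$ acting on traceless matrices. Then $\Tr D'=b$ and $|D'|=\rho$. Separating the terms with $e_0$ in $(D_1,D_1^\times)$, we find $\omega^2=b^2-n(D',D'^\times)$.

The operation $\times$ has eigenvalues $1$ and $-1/2$. By Eq.~(\ref{t1}), the operator $X_-=\one-I\otimes I$ belongs to the second eigenvalue. We have $|X_-|^2=3n(n-1)/2$ and $(D',X_-)=b$. Therefore
\begin{equation}
\rho^2-(D',D'^\times)\geq\frac32\,\frac{(D',X_-)^2}{|X_-|^2}=\frac{b^2}{n(n-1)} .
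\end{equation}
Together with the Cauchy--Schwarz inequality and Eq.~(\ref{omega}), this confines $(\rho^2,\omega^2)$ to the region
\begin{equation}
\rho^2+\frac{\omega^2}n\geq\frac{b^2}{n-1},\qquad\rho^2\geq\frac{b^2}{N-1},\qquad\omega^2\geq0 .
\end{equation}
At fixed $a$ and $b$, $\Gamma$ is an increasing concave function of $(\rho^2,\omega^2)$. It is enough to examine the two corners of the region.

\noindent
(i) At $\rho^2=b^2/(n-1)$, $\omega=0$, we have
\begin{equation}
\Gamma=Aa-Bb+\frac{32b^2}{n(n-1)a}\geq(M-B)\,b,\qquad M=\sqrt{\frac{128A}{n(n-1)}} .
\end{equation}

\noindent
(ii) At $\rho^2=b^2/(N-1)$, $\omega^2=n^2b^2/[(n-1)(n+2)]$, we use $n^2\geq4(n-1)$ to get $\Omega\geq\sqrt{T^2+b^2}\geq(4T+3b)/5$. Hence $\Omega-T\geq(2b-a)/5$. With $A'=A-16q/5$ and $B'=B-32q/5$,
\begin{equation}
\Gamma\geq A'a-B'b+\frac{64b^2}{n(n-1)(n+2)a}\geq(M'-B')\,b,\qquad M'=\sqrt{\frac{256A'}{n(n-1)(n+2)}} .
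\end{equation}

Since $q<3$, both $A$ and $A'$ are positive for $n\geq2$. The coefficient $B$ decreases with $n$ and is negative at $n=10$. This settles both corners for $n\geq10$. For smaller $n$, Eq.~(\ref{AB}) gives the following values, rounded to two decimals.

\begin{center}
\begin{tabular}{c|rrrrrrrr}
$n$&2&3&4&5&6&7&8&9\\ \hline
$A$&54.81&93.93&130.04&164.83&198.90&232.51&265.82&298.90\\ \hline
$B$&55.78&43.06&34.54&27.31&20.52&13.84&7.15&0.39\\
$M$&59.23&44.76&37.24&32.48&29.13&26.62&24.65&23.05\\ \hline
$B'$&37.71&26.89&19.91&13.95&8.23&2.46&$-3.45$&$-9.52$\\
$M'$&38.27&27.06&20.89&17.01&14.34&12.39&10.91&9.75
\end{tabular}
\end{center}

\noindent
In every column $M>B$ and $M'>B'$. Thus $\Gamma\geq0$ for all $n\geq2$, which completes the proof of Eq.~(\ref{main}).

\end{document}
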